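\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mGHto}{\stackrel{\textrm{mGH}}{\longrightarrow}}
\newcommand{\GHto}{\stackrel{\textrm{GH}}{\longrightarrow}}
\newcommand{\Fto}{\stackrel{\mathcal{F}}{\longrightarrow}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\cur}[1]{[\![#1]\!]}

\begin{document}

\title[A Short Proof of the Sewing Theorem]{A Short Proof of the Sewing Theorem for Manifolds with Positive Scalar Curvature}
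\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Basilio, Dodziuk and Sormani showed that a three dimensional manifold can be sewn along a curve without losing positive scalar curvature. They proved that the sewn manifolds converge, in the Gromov-Hausdorff, metric measure and intrinsic flat sense, to the space in which the curve has been pulled to a point. We give a short self-contained proof. The tunnels are given by one formula, and all three kinds of convergence are read off from one embedding into a Banach space. No bending argument, smoothing procedure or compactness theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns limits of three dimensional manifolds with positive scalar curvature. At a point of such a manifold, the scalar curvature records how much volume small balls lose in comparison with Euclidean balls:
\be\label{scal-vol}
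\Scal(p)=30\,\lim_{r\to 0}\frac{\frac43\pi r^3-\Hm^3(B(p,r))}{r^2\cdot\frac43\pi r^3}.
\ee
The right side makes sense in a metric space, so one may ask whether its sign survives in a limit.

Gromov has asked which weak notions of convergence preserve lower bounds on scalar curvature \cite{Gromov-Plateau}, and he suggested the intrinsic flat convergence of Sormani and Wenger \cite{SW}. Basilio, Dodziuk and Sormani proved that the sign of (\ref{scal-vol}) does not survive \cite{BDS}. They \emph{sew} a manifold along a curve by attaching a chain of tiny tunnels of positive scalar curvature. Their main theorem \cite[Theorem 5.2]{BDS} says that tighter and tighter sewings converge, in three senses, to the space in which the curve is pulled to a point. At that point the limit in (\ref{scal-vol}) is $-\infty$.

Their proof has two long parts. First, the tunnels of Gromov-Lawson and Schoen-Yau \cite{GL}\cite{SY} are made short by bending a profile curve in many steps and then smoothing it. Dodziuk and Sweeney have extended this method to balls of variable curvature \cite{Dodziuk}\cite{Sweeney}. Second, uniformly Lipschitz maps onto the pulled space are constructed, an intrinsic flat limit of a subsequence is obtained by compactness, and this limit is identified using Arzela-Ascoli theorems. The later convergence results of Basilio-Sormani \cite{BS} and Kazaras-Xu \cite{KX1}\cite{KX2} rely on this second part.

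Here we prove the whole theorem directly [Theorem~\ref{main} and Example~\ref{sphere}]. Our tunnel is the double of
\be\label{intro-metric}
\frac{dr^2}{V(r)}+r^2g_{\Sph^2},\qquad V(r)=1-Kr^2-\frac{a-Ka^3}{r}\,\chi(r/b),\qquad a=b^4,
\ee
where $a<r\le b$ and $\chi$ is a fixed cutoff function. The scalar curvature is affine in $V$, so it is estimated in one line, and the substitution $r=a+t^2$ shows that the double is smooth and short. For the convergence we use only that the sewn manifold and the pulled space coincide outside sets of small diameter and small volume. This places all the spaces in one Banach space with corresponding points close together, and the three kinds of convergence follow from three inequalities there. The argument covers every sewn sequence of \cite{BDS}, whichever tunnels are used, and no result of that paper is assumed.

The ingredients have a history. The sewing pattern and the notion of scrunching are from \cite{BDS}, where pulled string spaces are credited to Burago. The metric (\ref{intro-metric}) is the Schwarzschild-de Sitter metric with its mass cut off. Doubling that metric across its horizon is classical (cf.\ \cite{MN}), and He and Li use it as a model neck for surgery \cite{HL}. Rotationally symmetric metrics are built from their mass functions in \cite{LeeS}, a Schwarzschild mass is cut off in \cite{BHKKZ}, and the picture of a tunnel as a Schwarzschild neck between two spheres is described informally in \cite{BS}. Estimating the intrinsic flat distance through a common subregion is an idea of Lakzian and Sormani \cite{LS}. The straight line homotopy in a Banach space appears in \cite{Wenger}\cite{SW}. Closest to our Lemma~\ref{flat} is Ruviaro's use of that homotopy for two manifolds joined by one tunnel \cite[Theorem B]{Ruviaro}. Our lemma uses the same device, with the time interval rescaled so that no computation with product currents is required. What we add is the observation that these elementary tools can replace both long parts of the original proof.

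\section{Background}

We first state the lemma on tunnels and then recall the three notions of convergence. The manifolds $M$, $N$ and $N_j$ are compact and connected, and may have boundary. We also take them to be oriented, although this matters only for statements about currents.

\subsection{Small Tunnels}

Take two disjoint closed balls of radius $\delta/2$ in the interior of $M^3$. A \emph{tunnel} between them is a cylinder $U\cong \Sph^2\times[0,1]$ of positive scalar curvature, glued in place of their interiors so that the metric is smooth and the orientation extends. We call it \emph{$\Lambda$-small} if
\be\label{small}
\diam(U)\le\Lambda\delta\qquad\textrm{and}\qquad\vol(U)\le\Lambda\delta^3.
\ee
Let $\Sph^3_K$ be the sphere of constant curvature $K>0$. The following lemma is proven in the Appendix.

\begin{lem}\label{tunnel}
Let $0<\delta<\min\{1,K/6,1/\sqrt K\}$. Two disjoint closed balls in the interior of $M^3$, each isometric to a ball of radius $\delta/2$ in $\Sph^3_K$, can be joined by a tunnel $U$ with
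\be
\Scal\ge 6K-36\delta>0,\qquad \diam(U)\le 6\delta,\qquad \vol(U)\le4\pi\delta^3.
\ee
In particular $U$ is $13$-small. It contains a totally geodesic sphere of area at most $\delta^8$.
\end{lem}

\begin{rmrk}
Apply the lemma to concentric balls of radius $\delta_0\ll\delta$, and count the two untouched annuli as part of $U$. Then $\diam(U)\le\delta+12\delta_0$, and $\vol(U)$ differs from the volume of the two original balls by $O(\delta_0^3)$. This recovers the form of the estimates in \cite[Lemma 2.1]{BDS}. We will only need (\ref{small}).
\end{rmrk}

\subsection{Review of Gromov-Hausdorff and Metric Measure Convergence}

Let $X_j$, $j=1,2,\dots,\infty$, be compact metric spaces with distance preserving maps $\varphi_j:X_j\to Z$ into one metric space. If $\varphi_j(X_j)\to\varphi_\infty(X_\infty)$ in the Hausdorff distance, then $X_j\GHto X_\infty$. In that case the union of all the images is compact. If in addition the spaces carry finite measures $\mu_j$ and $\varphi_{j*}\mu_j\to\varphi_{\infty*}\mu_\infty$ weakly, then $X_j\mGHto X_\infty$ \cite{Fukaya}. It suffices to test weak convergence on bounded Lipschitz functions. Our measures will be the Hausdorff measures.

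\subsection{Review of Integral Currents and Intrinsic Flat Convergence}

A $k$ dimensional integral current $T$ in a complete metric space has a boundary $\partial T$ and a mass measure $\|T\|$ of total mass $\mass(T)$. We need only the following basic facts from Ambrosio-Kirchheim \cite{AK} (see also \cite{SW}).
\begin{itemize}
\item A compact oriented Riemannian manifold $P$, possibly with corners, defines an integral current $\cur{P}$. Its mass measure is the volume, and $\partial\cur{P}=\cur{\partial P}$.
\item A Lipschitz map $f$ pushes integral currents forward to integral currents. This operation commutes with $\partial$ and satisfies
\be\label{push}
\|f_\#T\|\le\Lip(f)^k\,f_*\|T\|.
\ee
\item The mass measure is local and is preserved by distance preserving maps.
\end{itemize}

A compact metric space $X$ with an $m$ dimensional integral current $T$ is an \emph{integral current space} if $\liminf_{r\to0}r^{-m}\|T\|(B(x,r))>0$ for every $x\in X$. The flat distance in a complete space $Z$ is
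\be
d_F^Z(T,T')=\inf\{\mass(S)+\mass(S'):\ T-T'=S+\partial S'\},
\ee
where $S$ and $S'$ are integral currents. If there are distance preserving maps $\varphi_j:X_j\to Z$ with $d^Z_F(\varphi_{j\#}T_j,\varphi_{\infty\#}T_\infty)\to0$, then $X_j\Fto X_\infty$ \cite{SW}.

\section{Sewing with Small Tunnels}\label{sect-sew}

Let $C$ be a smooth embedded compact arc or circle in the interior of $M^3$, parametrized by arclength on $[0,L]$. Assume that a neighborhood of $C$ has constant sectional curvature $K>0$. The ratio of the distance in $M$ to the distance along $C$ tends to $1$ uniformly as two points of $C$ approach each other. So for all sufficiently small $\delta$,
\be\label{chord}
\textrm{points at least $2\delta$ apart along $C$ are more than $\delta$ apart in $M$.}
\ee

Take $\delta$ small and an integer $n\ge1$ with $4n\delta\le L$, and set
\be
p_i=C\big((i-1)L/n+\delta\big),\qquad q_i=C\big(iL/n-\delta\big),\qquad i=1,\dots,n.
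\ee
The closed balls of radius $\delta/2$ about these $2n$ points are isometric to balls in $\Sph^3_K$, and they are disjoint by (\ref{chord}). For each $i$, join the ball about $p_i$ to the ball about $q_i$ by any $\Lambda$-small tunnel $U_i$. Lemma~\ref{tunnel} provides such tunnels with $\Lambda=13$. The result is the \emph{sewn manifold} $N$.

Let $A_\delta=\{x\in M: d_M(x,C)\le\delta\}$. Then $M\setminus A_\delta$ is also an open subset of $N$, and we write $A'_\delta$ for its complement in $N$.

\begin{prop}\label{sew}
We have $\partial N=\partial M$. If the scalar curvature of $M$ is positive, or nonnegative, the same is true of $N$. Moreover
\be\label{sew-est}
\diam(A'_\delta)\le 2L/n+(\Lambda+2)\,n\delta,\qquad \vol(A'_\delta)\le\vol(A_\delta)+\Lambda n\delta^3.
\ee
\end{prop}

\begin{proof}
Everything but the diameter bound is immediate from the construction.

Each point of $A'_\delta$ lies within $\delta+L/n$ of a tunnel. Indeed, if it is not already in one, take a shortest path in $M$ to $C$, continue along $C$ to the nearest center, and stop on first touching one of the balls.

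The arc of $C$ from $q_i$ to $p_{i+1}$ has length $2\delta$, and by (\ref{chord}) it meets only the two balls at its ends. Hence $\dist_N(U_i,U_{i+1})\le2\delta$. Travelling along the chain of tunnels gives
\[
\diam(A'_\delta)\le2(\delta+L/n)+n\Lambda\delta+2(n-1)\delta. \qedhere
\]
\end{proof}

\section{The Pulled String Space}\label{sect-pull}

It costs nothing to work more generally here. Let $A\subset M^m$ be a nonempty compact set with $\vol(A)=0$, and let $\rho(x)=d_M(x,A)$. Let $\pi:M\to N_\infty$ be the quotient map which identifies $A$ to a single point $p_0$, and set
\be\label{pulled}
d_\infty(\pi x,\pi y)=\min\{d_M(x,y),\ \rho(x)+\rho(y)\},\qquad T_\infty=\pi_\#\cur{M}.
\ee
When $A$ is a curve this is the pulled string space of \cite{BDS}. We identify $M\setminus A$ with $N_\infty\setminus\{p_0\}$.

\begin{prop}\label{pull}
$(N_\infty,d_\infty)$ is a compact geodesic metric space. The map $\pi$ is $1$-Lipschitz, and it is a local isometry on $M\setminus A$. The triple $(N_\infty,d_\infty,T_\infty)$ is an integral current space, and
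\be\label{measures}
\|T_\infty\|=\Hm^m=\pi_*\vol.
\ee
\end{prop}

\begin{proof}
Since $\rho$ is $1$-Lipschitz, the sum $d_\infty(\pi x,\pi y)+d_\infty(\pi y,\pi z)$ either equals $d_M(x,y)+d_M(y,z)$ or is at least $\rho(x)+\rho(z)$. This gives the triangle inequality, and the other axioms are clear. The map $\pi$ is $1$-Lipschitz and onto, so $N_\infty$ is compact. The distance (\ref{pulled}) is realized by the image of a shortest path from $x$ to $y$, or by the images of shortest paths from $x$ and from $y$ to $A$.

Let $z\notin A$ and $r=\rho(z)/2$. By (\ref{pulled}), the preimage of $B(\pi z,r)$ is $B(z,r)$, and $\pi$ preserves distances on it. So the three measures in (\ref{measures}) agree away from $p_0$. None of them charges $p_0$, by (\ref{push}) and $\vol(A)=0$. Finally $\|T_\infty\|(B(\pi x,r))\ge\vol(B(x,r))$ for every $x\in M$ and $r>0$, so every point has positive lower density.
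\end{proof}

\section{Convergence of Sewn Manifolds to Pulled Strings}

\begin{defn}\label{tight}
Fix $M^3$ and $C$ as in Section~\ref{sect-sew}, and fix $\Lambda$. A sequence of manifolds $N_j$, sewn along $C$ with $\Lambda$-small tunnels and parameters $n_j$ and $\delta_j$, is \emph{increasingly tightly sewn} if $n_j\to\infty$ and $n_j\delta_j\to0$.
\end{defn}

The sequences of \cite[Definition 5.1]{BDS} are of this kind, since their tunnels have diameter $O(\delta)$ and volume $O(\delta^3)$. (As in the proof given there, $M$ is compact and $C$ is smooth.)

\begin{thm}\label{main}
Let $C$ be a smooth embedded compact arc or circle in the interior of $M^3$, with a neighborhood of constant positive sectional curvature. Then increasingly tightly sewn sequences $N_j$ exist, and they have positive (nonnegative) scalar curvature if $M$ does. Every such sequence satisfies
\be\label{three}
N_j\GHto N_\infty,\qquad N_j\mGHto N_\infty,\qquad N_j\Fto N_\infty,
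\ee
where $N_\infty$ is obtained from $M$ by pulling $C$ to a point. In addition $\vol(N_j)\to\mass(T_\infty)=\Hm^3(N_\infty)$.
\end{thm}

The convergence depends only on the following property, adapted from \cite[Definition 5.3]{BDS}. It involves neither the curvature nor the dimension.

\begin{defn}\label{scrunch}
Let $A\subset M^m$ be as in Section~\ref{sect-pull} and let $0<\delta_j\to0$. Put $A_j=\{\rho\le\delta_j\}$ and $W_j=M\setminus A_j$. Manifolds $N_j^m$ \emph{scrunch} $A$ if each $N_j$ contains $W_j$ as a proper open subset, with the same metric tensor and orientation, and the sets $A'_j=N_j\setminus W_j$ satisfy
\be
\diam(A'_j)\to0\qquad\textrm{and}\qquad\vol(A'_j)\to0.
\ee
\end{defn}

In the next three lemmas the $N_j$ scrunch $A$, and $d_j$ is the distance in $N_j$. We set
\be
\epsilon_j=\max\{\diam(A'_j),\,2\delta_j\}\to0.
\ee
Thus $W_j$ is an open subset of both $N_j$ and $N_\infty$, and curves in $W_j$ have the same length in both. Its two complements, $A'_j$ and $\pi(A_j)$, have diameter at most $\epsilon_j$. We say that $x\in N_j$ \emph{corresponds} to $y\in N_\infty$ if either $x=y\in W_j$, or $x\in A'_j$ and $y\in\pi(A_j)$. Every point of either space corresponds to some point of the other.

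\subsection{Constructing a Common Banach Space}

\begin{lem}\label{embed}
There are a Banach space $Z$ and distance preserving maps $\varphi_j:N_j\to Z$, $j=1,2,\dots,\infty$, such that
\be\label{close}
\|\varphi_j(x)-\varphi_\infty(y)\|\le\epsilon_j\quad\textrm{whenever $x\in N_j$ corresponds to $y\in N_\infty$.}
\ee
\end{lem}

\begin{proof}
We claim that if $x,x'\in N_j$ correspond to $y,y'\in N_\infty$, then
\be\label{distortion}
|d_j(x,x')-d_\infty(y,y')|\le\epsilon_j.
\ee
Let $\gamma:[0,\ell]\to N_j$ be a unit speed shortest path from $x$ to $x'$. If $\gamma$ stays in $W_j$, it is also a path from $y$ to $y'$, so $d_\infty(y,y')\le\ell$. Otherwise let $s\le s'$ be the first and last times at which $\gamma$ is in $A_j'$. If $s=0$ then $y\in\pi(A_j)$. If $s>0$ then $\gamma|_{[0,s)}$ starts at $y$ and leaves every compact subset of $W_j$, so in $N_\infty$ it comes arbitrarily close to $\pi(A_j)$. In both cases $d_\infty(y,\pi(A_j))\le s$. Likewise $d_\infty(y',\pi(A_j))\le\ell-s'$. Hence $d_\infty(y,y')\le\ell+\epsilon_j$. Since $N_\infty$ is also a compact geodesic space, the same argument applies with the two spaces exchanged. This proves (\ref{distortion}).

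Let $I$ be the set of all sequences $\xi=(\xi_\infty,\xi_1,\xi_2,\dots)$ in which each $\xi_j\in N_j$ corresponds to $\xi_\infty\in N_\infty$. Define Kuratowski maps
\be
\varphi_j:N_j\to\ell^\infty(I),\qquad \varphi_j(x)=\big(d_j(x,\xi_j)\big)_{\xi\in I},\qquad j=1,2,\dots,\infty.
\ee
Every point of $N_j$ occurs as $\xi_j$ for some $\xi\in I$, so $\varphi_j$ preserves distances. The bound (\ref{close}) is (\ref{distortion}) with $x'=\xi_j$ and $y'=\xi_\infty$. Take $Z$ to be the closed linear span of the images.
\end{proof}

\subsection{Gromov-Hausdorff and Metric Measure Convergence}

\begin{lem}\label{mGH}
$N_j\GHto N_\infty$ and $N_j\mGHto N_\infty$, and $\vol(N_j)\to\Hm^m(N_\infty)$.
\end{lem}

\begin{proof}
By (\ref{close}), the Hausdorff distance between $\varphi_j(N_j)$ and $\varphi_\infty(N_\infty)$ is at most $\epsilon_j$. Let $f$ be a bounded Lipschitz function on $Z$. Splitting each space into $W_j$ and its complement, and using (\ref{measures}) and (\ref{close}), we get
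\begin{multline*}
\left|\int_{N_j}f\circ\varphi_j\,d\Hm^m-\int_{N_\infty}f\circ\varphi_\infty\,d\Hm^m\right|\\
\le\epsilon_j\Lip(f)\vol(M)+\sup|f|\,\big(\vol(A'_j)+\vol(A_j)\big).
\end{multline*}
This tends to $0$ because $\vol(A_j)\to\vol(A)=0$. The choice $f=1$ gives the convergence of volumes.
\end{proof}

\subsection{Intrinsic Flat Convergence}

\begin{lem}\label{flat}
$N_j\Fto N_\infty$.
\end{lem}

\begin{proof}
Given $\eta>0$, fix a compact smooth domain $\Omega$ in the interior of $M\setminus A$ with $\vol(M\setminus\Omega)<\eta$. For large $j$ we have $\Omega\subset W_j$, and we define
\be
h:[0,\epsilon_j]\times\Omega\to Z,\qquad h(t,x)=\Big(1-\frac t{\epsilon_j}\Big)\varphi_\infty(x)+\frac t{\epsilon_j}\,\varphi_j(x).
\ee
This map is $1$-Lipschitz in $t$ by (\ref{close}). It is $1$-Lipschitz in $x$, for the length metric on each component of $\Omega$, because $\varphi_j$ and $\varphi_\infty$ are. So $h$ is $2$-Lipschitz on each component of the Riemannian product $[0,\epsilon_j]\times\Omega$.

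The boundary of this product consists of its top, its bottom and its side. Pushing it forward by $h$ gives
\be
\varphi_{j\#}\cur{N_j}-\varphi_{\infty\#}T_\infty=S+h_\#\cur{\,[0,\epsilon_j]\times\partial\Omega\,}+\partial\, h_\#\cur{\,[0,\epsilon_j]\times\Omega\,},
\ee
where
\[
S=\varphi_{j\#}\big(\cur{N_j}-\cur{\Omega}\big)-\varphi_{\infty\#}\pi_\#\big(\cur{M}-\cur{\Omega}\big).
\]
By (\ref{push}), $\mass(S)\le\vol(N_j\setminus\Omega)+\vol(M\setminus\Omega)\le2\eta+\vol(A'_j)$. Applying (\ref{push}) to $h$ as well,
\[
d_F^Z\big(\varphi_{j\#}\cur{N_j},\varphi_{\infty\#}T_\infty\big)\le2\eta+\vol(A'_j)+2^{m+1}\epsilon_j\big(\vol_{m-1}(\partial\Omega)+\vol(\Omega)\big).
\]
Since $\Omega$ does not depend on $j$, the right side tends to $2\eta$. As $\eta$ was arbitrary, the lemma follows.
\end{proof}

\subsection{The Proof of Theorem~\ref{main}}

\begin{proof}
For existence, sew with the tunnels of Lemma~\ref{tunnel}, taking $n_j=j$ and $\delta_j=j^{-2}$ for large $j$. The statement about scalar curvature is in Proposition~\ref{sew}. For any increasingly tightly sewn sequence, both bounds in (\ref{sew-est}) tend to $0$, so the $N_j$ scrunch $C$. Lemmas~\ref{mGH} and~\ref{flat} now give (\ref{three}), and the last assertion follows from Lemma~\ref{mGH} and (\ref{measures}).
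\end{proof}

\section{Sewing the Round Sphere}

\begin{example}\label{sphere}
Sew the unit sphere $\Sph^3$ increasingly tightly along a great circle, using the tunnels of Lemma~\ref{tunnel}. The manifolds $N_j$ have $\Scal\ge6-36\delta_j>0$. By Theorem~\ref{main} they converge in all three senses to the sphere with that circle pulled to a point $p_0$. By Lemma~\ref{bad} below, the limit in (\ref{scal-vol}) is $-\infty$ at $p_0$.
\end{example}

\begin{rmrk}
By Lemma~\ref{tunnel}, these $N_j$ contain closed minimal surfaces of area at most $\delta_j^8\to0$. So, like the original examples, they violate the lower bound on the area of minimal surfaces proposed in \cite[Conjecture 1.1]{BDS}.
\end{rmrk}

\begin{lem}\label{bad}
For every limit space $N_\infty$ in Theorem~\ref{main},
\be
\lim_{r\to0}\frac{\frac43\pi r^3-\Hm^3(B(p_0,r))}{r^2\cdot\frac43\pi r^3}=-\infty.
\ee
\end{lem}

\begin{proof}
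By (\ref{measures}), $\Hm^3(B(p_0,r))$ is the volume of the $r$-neighborhood of $C$ in $M$. For small $r$, place $\lfloor L/(4r)\rfloor$ points along $C$ at intervals of $4r$. The balls of radius $r$ about them are disjoint by (\ref{chord}), and each has volume at least $r^3$. Thus $\Hm^3(B(p_0,r))\ge Lr^2/8$, and the lemma follows.
\end{proof}

\section{Appendix: A Formula for Short Tunnels}

Here we prove Lemma~\ref{tunnel}. We will consider metrics
\be\label{gV}
g=\frac{dr^2}{V(r)}+r^2g_{\Sph^2}.
\ee
If $s$ is radial arclength, then $r_s^2=V$ and $r_{ss}=V'/2$. The formula for the scalar curvature of a warped product therefore becomes
\be\label{scalV}
\Scal=\frac{2(1-r_s^2)}{r^2}-\frac{4r_{ss}}{r}=\frac2{r^2}\,\big(r-rV\big)'.
\ee
Each of the two given balls has this form, with $V=1-Kr^2$ and
\[
0<r\le b=\frac{\sin(\sqrt K\delta/2)}{\sqrt K}\le\frac\delta2.
\]
The hypothesis on $\delta$ gives $b<1/2$ and $Kb^2<1/4$.

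\subsection*{Step 1: Half of the tunnel}

Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,1/3]$, $\chi=0$ on $[2/3,\infty)$ and $|\chi'|\le4$. Put $a=b^4<b/3$ and
\be
V(r)=1-Kr^2-\frac{a-Ka^3}{r}\,\chi(r/b),\qquad a\le r\le b.
\ee
Let $Q(r)=1-K(r^2+ar+a^2)$, so that $Q\ge1/4$ on $[a,b]$. Since $\chi\le1$,
\be\label{factor}
rV(r)\ge r-Kr^3-(a-Ka^3)=(r-a)\,Q(r),
\ee
with equality for $r\le b/3$. Thus $V>0$ on $(a,b]$, and (\ref{gV}) is a metric there. It is the original round metric for $r\ge2b/3$. Since $\chi'(r/b)=0$ for $r\le b/3$, formula (\ref{scalV}) gives
\be\label{scal-est}
\Scal=6K+\frac{2(a-Ka^3)}{b\,r^2}\,\chi'(r/b)\ \ge\ 6K-\frac{72a}{b^3}\ =\ 6K-72b\ \ge\ 6K-36\delta.
\ee

\subsection*{Step 2: Doubling}

On $U=\{|t|\le\sqrt{b-a}\}\times\Sph^2$ substitute $r=a+t^2$. Then
\be\label{gt}
g=\frac{4r(r-a)}{rV(r)}\,dt^2+r^2g_{\Sph^2}\qquad(t\neq0).
\ee
Near $t=0$ equality holds in (\ref{factor}), so the coefficient of $dt^2$ is $4r/Q(r)$. This is a smooth positive function of $t$. Hence $g$ is a smooth metric on all of $U$, and (\ref{scal-est}) holds at $t=0$ by continuity.

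The two ends of $U$ are isometric to the outer collars $\{2b/3<r\le b\}$ of the two balls, so $U$ can be glued smoothly in place of the balls. After composing one attaching map with a reflection of $\Sph^2$ if necessary, the orientation extends.

\subsection*{Step 3: Diameter and volume}

By (\ref{factor}) and (\ref{gt}),
\[
g\le16b\,dt^2+b^2g_{\Sph^2}.
\]
The right side is a round cylinder of radius $b$ and length at most $8b$. Therefore
\[
\diam(U)\le(8+\pi)b\le6\delta\qquad\textrm{and}\qquad\vol(U)\le32\pi b^3\le4\pi\delta^3.
\]
Finally, the sphere $\{t=0\}$ is the fixed point set of the isometry $t\mapsto-t$. So it is totally geodesic, and its area is $4\pi b^8\le\delta^8$. This proves Lemma~\ref{tunnel}. \qed

\end{document}
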